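# Window Quantifiers for Metric Interval Temporal Logic: Decidable versus Undecidable Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which modalities can be added to MITL without losing decidability. A *window quantifier* superposes several unit intervals, taken at arbitrary integer delays, and tests the resulting word against a regular language. Every monadic second-order modality of bounded horizon, with any number of clocks, is an instance of such a quantifier. For non-punctual window quantifiers we prove a trichotomy with decidable algebraic criteria, over finite and over infinite timed words. The extended logic either translates into timed automata and is EXPSPACE-complete, or is decidable although it has no such translation, or is undecidable. First-order quantifiers never fall in the middle class. For star-free properties of independently delayed events, the border is drawn by unary temporal logic. If the delays are fixed, there is no greatest decidable extension.

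## 1 Introduction

The usual way to decide a temporal logic is to compile its formulas into automata. For real time, this raises two basic questions. How far does the method reach, and does anything decidable lie beyond it?

Metric Temporal Logic with past is undecidable [AH93]. Excluding singular intervals gives MITL, which translates into timed automata and is EXPSPACE-complete [AFH96, AH92]. MITL has since been enlarged by automata modalities [Wil94, Ho19], counting and Pnueli modalities [HR06], and non-adjacent freeze quantification [KMMP21]. Each of these modalities measures distances from a single reference point. Punctuality in one direction of time is decidable over finite words, at non-primitive-recursive cost, but not over infinite words [OW07, MKP14, KMNP24]. Conversely, forbidding punctuality does not by itself give decidability [HR00, KMNP24]. These results treat one logic at a time. We know of no criterion for modalities that compare many pairs of events.

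Pandya and Shah [PS12] brought the theory of unary temporal logic into this setting. Over untimed words, unary logic defines the unambiguous star-free languages, which are those of partially ordered two-way deterministic automata [Sch76, TW98, EVW02, STV01]. In [PS12], a bounded modality is split into unit windows $F_{\langle l,l+1\rangle}$ and evaluated from first and last occurrences in unit intervals.

We replace the question "is there an event in this window?" by an arbitrary regular property of several superposed windows. As with $F_{\langle l,l+1\rangle}$, a formula may put each window at any integer delay. Our main results use three conditions on the syntactic monoid of the property, called (Slide), (Absorb) and (Group).

- The extended logic translates into timed automata exactly when (Slide) and (Absorb) hold. It is then EXPSPACE-complete.
- Under (Slide) and the weaker condition (Group), satisfiability and model checking are decidable, even when no translation into timed automata exists.
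- For non-punctual quantifiers, that is, those which cannot detect exact coincidences between windows, these two conditions are also necessary. If either fails, the logic is undecidable already over finite words.

| Conditions | Timed automata | Satisfiability |
|---|---|---|
| (Slide), (Absorb) | for every formula | EXPSPACE-complete |
| (Slide), (Group), not (Absorb) | not for every formula | decidable in elementary time |
| (Slide) or (Group) fails | not for every formula | undecidable |

*Figure 1. Extensions of MITL by non-punctual window quantifiers, over finite or infinite words.*

In particular, a star-free property of independently delayed events can be added to MITL exactly when it is definable in unary temporal logic and satisfies (Slide).

Several tools come from earlier work. Superposing unit intervals is the stacking technique of [ORW09], and quantifiers given by regular languages go back to [BIS90]. Condition (Absorb) is a form of the equation for unambiguous polynomial closure [PW97, PZ18], and Lemma 3 adapts the factorization forest argument of [PW97]. The main new steps are Lemma 5, which re-times a model until nearby unit intervals interleave only boundedly often, and Lemma 8, which turns a single forbidden interleaving into an exact copy of a counter.

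## 2 MITL and its extensions

**Definition 1 (Timed words).** A timed word is a finite or infinite sequence of events, each carrying a set of propositions and a real time stamp. Time stamps start at $0$, increase strictly, and are unbounded if the word is infinite. *Column* $n$ consists of the events in $[n,n+1)$. The *height* of a time is its fractional part.

MITL has the Boolean connectives and strict $U_I$ and $S_I$, where $I$ is non-singular with endpoints in $\mathbb N\cup\{\infty\}$. Constants are written in binary. The semantics is pointwise, and a model satisfies the formula at its first event. We write $G$ for "at every event". The *untiming* of a formula is the set of its models with time stamps removed.

**Definition 2 (Window quantifiers).** A window quantifier $Q$ consists of a set $\{1,\dots,m\}$ of *places*, a partition of the places into *tracks*, and a regular language $L\subseteq\Gamma^*$. Here $\Gamma$ is the set of nonempty sets of places.

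An *instance* $Q_d$ is given by a vector of *delays* $d\in\mathbb Z^m$ that is constant on each track. At an event with time $t$, put
$$S(s)=\{\,i \mid \text{some event at time } t+d_i+s \text{ satisfies } \varphi_i\,\}\qquad(0\le s<1).$$
The *window word* lists the nonempty sets $S(s)$ by increasing $s$. The formula $Q_d(\varphi_1,\dots,\varphi_m)$ holds iff the window word is in $L$.

For a finite set $\mathcal Q$ of quantifiers, $\mathrm{MITL}[\mathcal Q]$ extends MITL by all their instances, with arbitrary nesting and negation.

**Remark.** Consider an MSO formula over the order, the arguments and constraints $\tau_y-\tau_x\sim c$, whose variables range over events in $[t-D,t+D)$. Take one track for each delay $-D,\dots,D-1$, with a place for each argument and a place for *true*. The order and the integer distances between events can be read off the window word. So every such modality is an instance of a window quantifier.

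**Definition 3 (Non-punctuality).** A word is *serial* if each of its letters lies within one track. A quantifier is *non-punctual* if, for some order on its tracks, replacing a letter by the sequence of its nonempty parts in that order never changes membership in $L$.

A non-punctual quantifier thus treats an exact coincidence as a small lead of one window over the other.

**Normal form.** Introduce a fresh proposition for each subformula. The models of a formula are then the projections of the models of a conjunction, of linear size, of an MITL formula $\psi$ and constraints $G(p\leftrightarrow Q_d(q_1,\dots,q_m))$ with propositional arguments.

### 2.1 Timed automata

Timed automata have guards $x\sim c$. They may have silent transitions, and use Büchi acceptance over infinite words. Their untimed languages are regular [AD94]. We use three standard facts.

**Fact 1** [AFH96, AH92, Wil94]. Every MITL formula has an equivalent timed automaton. It has exponentially many clocks, and its locations and transitions can be generated in exponential space. MITL satisfiability is EXPSPACE-complete.

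**Fact 2** [Wil94]. The language of a timed automaton without silent transitions is effectively the projection of the models of an MITL formula with additional propositions. In particular, model checking reduces to satisfiability in every $\mathrm{MITL}[\mathcal Q]$.

**Fact 3.** Take a run and an integer $j$. Let $f$ be an increasing bijection of $[0,1)$ that fixes, for each clock, the height of its last reset before time $j$. Moving every transition at a time $n+x$, with $n\ge j$ an integer and $x\in[0,1)$, to time $n+f(x)$ gives a run again.

Fact 3 holds because a guard depends only on the columns of the test and of the last reset, and on the order of their heights.

### 2.2 Conditions on quantifiers

Let $h:\Gamma^*\to M$ be the syntactic morphism of $L$. We call $h(w)$ the *value* of $w$. Throughout, $\omega\ge2$ is an integer such that $s^\omega$ is idempotent for all $s$ in the monoids at hand.

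We use the following facts on Green's relations in finite monoids [Alm94]:

- $\mathcal L$ is a right congruence, $\mathcal R$ is a left congruence, and $\mathcal J=\mathcal L\circ\mathcal R$.
- If $st\ge_{\mathcal J}s$, then $st\mathrel{\mathcal R}s$.
- If $e$ is idempotent, $s\in eMe$ and $s\ge_{\mathcal J}e$, then $s$ lies in the group $\mathcal H_e$, so $s^\omega=e$.

We also use Simon's theorem [Sim90, Kuf08]. For a morphism into a finite monoid $N$, every nonempty word has a factorization tree of height at most $3|N|$. Its leaves are letters, and each inner node either has two children or has children that all map to the same idempotent.

For a set $A$ of places, $\pi_A(w)$ intersects every letter of $w$ with $A$ and deletes empty letters. A *reshuffle* of $u$ is a word $v$ with $\pi_T(v)=\pi_T(u)$ for every track $T$. Let $\hat h(w)$ be the tuple consisting of $h(w)$ and all $h(\pi_T(w))$.

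**Definition 4.** Words $u,v$ form a *pair* if $\hat h(u)$ is idempotent and $h(\pi_T(u))=h(\pi_T(v))$ for every track $T$. Writing $e=h(u)$, the conditions are:

- **(Slide)** $h(L)$ is a union of $\mathcal J$-classes.
- **(Absorb)** $e\,h(v)\,e=e$ for every pair.
- **(Group)** $e\,h(v)\,e\in\mathcal H_e$ for every pair.
- **(Group₀)** $e\,h(v)\,e\in\mathcal H_e$ for every pair of serial words.

All four are decidable, since the image of $\hat h$ is a computable finite monoid. For a non-punctual quantifier, every word has the same $\hat h$-value as a serial word. So in that case (Group₀) is equivalent to (Group).

**Lemma 1.** *If (Absorb), (Group) or (Group₀) fails, then it fails for a pair in which $v$ is a reshuffle of $u$.*

*Proof.* Assume that the condition holds for reshuffles, and take any pair $u,v$. Let $s$ be the concatenation of the track projections of $v$. The same concatenation for $u$ is a reshuffle of $u$ with value $h(s)$. Hence $\gamma=e\,h(s)\,e$ lies in $\mathcal H_e$, and equals $e$ in the case of (Absorb).

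The word $u_1=(usu)^\omega$ has value $e$, the tuple $\hat h(u_1)$ is idempotent, and $uvu\,(usu)^{\omega-1}$ is a reshuffle of $u_1$. So $e\,h(v)\,e\,\gamma^{\omega-1}$ lies in $\mathcal H_e$, and equals $e$ in the case of (Absorb). The condition follows for $u,v$. If $u$ and $v$ are serial, so are all the words used. ∎

## 3 From MITL[𝒬] to Timed Automata

Fix an instance $Q_d(q_1,\dots,q_m)$ with propositional arguments. For $n\in\mathbb Z$, the *stack* $\Sigma_n$ lists, by increasing height $x$, the nonempty sets $\{i\mid q_i \text{ holds at time } n+d_i+x\}$. The window word at time $n+x$ is
$$\Sigma_n^{\ge x}\;\Sigma_{n+1}^{<x},$$
where the superscripts select letters by height.

A *cut* of a word is a factorization $w'w''$. Its *type* consists of the $\mathcal R$-class of $h(w')$ and the $\mathcal L$-class of $h(w'')$. A letter is *turning* if the cuts before and after it have different types. Both classes change monotonically along a word, so there are at most $2|M|$ turning letters. They play the role that first and last occurrences play in [PS12].

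**Lemma 2.**

1. *Under (Slide), the truth of $Q_d$ at time $n+x$ is determined by the types of the cuts $\Sigma_n^{<x}\Sigma_n^{\ge x}$ and $\Sigma_{n+1}^{<x}\Sigma_{n+1}^{\ge x}$.*
2. *Let $\alpha_1,\dots,\alpha_r$ be the turning letters of $z_0\alpha_1z_1\cdots\alpha_rz_r$. Replace each $z_i$ by a word $z_i'$ of the same value. Then all cuts within $z_i$ and within $z_i'$, ends included, have the same type.*

*Proof.* (1) If $s\mathrel{\mathcal L}s'$ and $t\mathrel{\mathcal R}t'$, then $st\mathrel{\mathcal L}s't\mathrel{\mathcal R}s't'$.

(2) The prefix and suffix values at the two ends of $z_i'$ are those at the ends of $z_i$, and these two cuts have equal types. The values at an inner cut lie between them in the $\mathcal R$-order and the $\mathcal L$-order respectively. ∎

A *marking* of a word selects some of its letters. The possibly empty factors around them are its *gaps*. The *profile* of a marking lists the marked letters. For each gap and each track, it also gives the value of the projection and says whether the projection is empty. A profile is *decisive* if, across all marked words with that profile, the type of a cut depends only on the number of the gap containing it.

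**Lemma 3.** *Under (Absorb) there is a constant $B$ such that every word has a marking with at most $B$ marks and a decisive profile.*

*Proof.* We first mark any nonempty word $z$, including its first and last letter, so that every marked word with the same profile has value $h(z)$. We use induction on a factorization tree for $\hat h$.

At a leaf, mark the letter. At a binary node, mark both children. The profile records that the gap between them is empty.

At a node with children $z_1,\dots,z_n$, where $n\ge3$ and all have the same idempotent $\hat h$-value, mark $z_1$ and $z_n$ and leave $z_2\cdots z_{n-1}$ as one gap. A word with this profile has value $e\,h(v)\,e$, where $e=h(z_1)$ and $z_1,v$ form a pair. By (Absorb), this value is $e$.

The number of marks is at most two to the power of the tree height. Now take any word, mark its turning letters, and mark each nonempty factor between them as above. By Lemma 2(2), the profile is decisive. ∎

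**Theorem 1.** *If every quantifier in $\mathcal Q$ satisfies (Slide) and (Absorb), then every formula of $\mathrm{MITL}[\mathcal Q]$ has an equivalent timed automaton, and satisfiability is EXPSPACE-complete. This holds over finite and over infinite words.*

*Proof.* Take the normal form. The automaton guesses the added propositions and runs the automaton for $\psi$. Consider a constraint $G(p\leftrightarrow Q_d(\bar q))$ with all $|d_i|\le D$.

For each $n\ge0$, the automaton guesses a decisive profile for $\Sigma_n$ with at most $B$ marks, together with the heights of the marks. There are finitely many such profiles. It makes the guess during column $\max(0,n-D-1)$ and keeps it until the end of column $n+D$. A height is stored in a clock that is silently reset whenever it reaches $1$. One more such clock tracks integer times.

While reading column $n+d_i$, the automaton checks the part of the profile that concerns the track of place $i$. This part consists of the parts of the marked letters at the stored heights, and the value and emptiness of the projections between them. Columns before time $0$ are empty. So are those after the end of a finite word, which are traversed silently. Together, these checks say that $\Sigma_n$ has the guessed profile. By Lemma 3, a correct guess always exists.

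At an event in column $n$, the automaton knows how many marks of $\Sigma_n$ and of $\Sigma_{n+1}$ have smaller height. By decisiveness and Lemma 2(1), it knows the truth of $Q_d$, and compares it with $p$.

Each constraint needs $O(D+1)$ clocks and bits, which is at most exponential in the formula. So the region graph of the product can be searched in exponential space. Hardness is inherited from MITL. ∎

## 4 Embedding MITL[𝒬] into MSO over Words

Without (Absorb), boundedly many marks no longer determine the value of a stack. We shall instead change the model, preserving its untimed word, until it has a finite-state description.

We use a hypothesis slightly weaker than (Group), which Section 6 will need. Call an instance $Q_d$ *early-first* if the following holds for every integer $c$ and every word $u$. With $A=\{i\mid d_i<c\}$, its complement $\bar A$, and $e=h(u)^\omega$,
$$\bigl(e\;h(\pi_A(u))^\omega\;h(\pi_{\bar A}(u))^\omega\;e\bigr)^\omega=e .$$
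Call it *late-first* if the same holds with $A$ and $\bar A$ exchanged. Condition (Group) implies both, because $\pi_A(u^\omega)\pi_{\bar A}(u^\omega)$ and $\pi_{\bar A}(u^\omega)\pi_A(u^\omega)$ are reshuffles of $u^\omega$.

Let $X,Y$ be disjoint alphabets and $\Delta=X\cup Y\cup(X\times Y)$. A word $w\in\Delta^*$ is a shuffle of its projections $w_X\in X^*$ and $w_Y\in Y^*$, in which letters of $X\times Y$ are coincidences. A *block* is a maximal factor in $X^+$ or in $Y^+$, or a single coincidence.

**Lemma 4.** *Let $g:\Delta^*\to N$ be a morphism into a finite monoid such that, for all $u$,*
$$\bigl(g(u)^\omega g(u_X)^\omega g(u_Y)^\omega g(u)^\omega\bigr)^\omega=g(u)^\omega .$$
*For every $w$ there is $w'$ with the same projections, the same image under $g$, and at most $B_0$ blocks. The bound $B_0$ is an elementary function of $|N|$.*

*Proof.* Take $\omega=(|N|+1)!$. Use induction on a factorization tree for the morphism $w\mapsto(g(w),g(w_X),g(w_Y))$. At a node with at most $2\omega+1$ children, treat the children separately.

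Otherwise the children $w_1,\dots,w_n$ have a common idempotent image $(e,e_X,e_Y)$. Put $s(z)=z_Xz_Y$, and let $w_i'$ be given by induction. Define
$$w'=w_1'\;s(w_2)\;w_3'\;s(w_4)\cdots w'_{2\omega-1}\;s(w_{2\omega}\cdots w_{n-1})\;w_n' .$$
The projections are unchanged. Each of the $\omega$ sorted factors has image $e_Xe_Y$. Hence $g(w')=(e\,e_Xe_Y\,e)^\omega=e$, by the hypothesis for $u=w_1$.

Each level of the tree multiplies the bound on blocks by at most $2\omega+1$, starting from $2$. The height is at most $3|N|^3$. ∎

A word is *ticked* if it has an event, labelled as a tick, at every integer time up to its end. We may assume that models are ticked: insert ticks, and relativize the formula to a proposition marking the original events.

Fix a formula in normal form, with all delays at most $D$ in absolute value. Let $K\ge 2D+2$ exceed all its constants.

**Lemma 5 (Re-timing).** *Suppose that all quantifiers satisfy (Slide), and that the instances used are all early-first or all late-first. One can compute a bound $B$ with the following property. The heights in any model can be changed, keeping the columns and the order of events, so that the result is a model in which any two columns at distance at most $K$ form a shuffle with at most $B$ blocks.*

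*Proof.* We treat the early-first case. For the other, exchange $X$ and $Y$ in Lemma 4. Fix a model and an accepting run of the automaton for $\psi$ on it. We perform one step for each integer $j=1,2,\dots$ in turn.

*Step $j$.* Call a stack $\Sigma_n$ of one of the instances *near* if $|n-j|\le D+1$. Let $Z$ be the set consisting of

- the height $0$,
- the heights of the last resets of the clocks before time $j$, and
- the heights of the turning letters of all near stacks.

The size of $Z$ is bounded in terms of the formula.

Superpose columns $j-K,\dots,j-1$ into a word over an alphabet $X$. A letter records which of these columns have an event at a given height, and with which propositions. Likewise superpose columns $j,\dots,j+K-1$ into a word over $Y$. Ordered by height, the two form a word over $\Delta$.

Each near stack $\Sigma_n$ is the image of this word under a morphism $V$. With $A=\{i\mid n+d_i<j\}$, we have
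$$V(u_X)=\pi_A(V(u)),\qquad V(u_Y)=\pi_{\bar A}(V(u)).$$
So the product $g$ of all the morphisms $h\circ V$ satisfies the hypothesis of Lemma 4.

Apply that lemma to the factor in each open interval into which $Z$ divides $[0,1)$. Choose an increasing bijection $f$ of $[0,1)$ that fixes $Z$ and moves the $Y$-letters to the positions prescribed by the new shuffles. Apply $f$ to all heights from time $j$ onwards. The word over $\Delta$ now has at most $|Z|(B_0+1)$ blocks. Let $B$ bound this number for all $j$.

*The result is a model.* By Fact 3, the run survives. Consider an event in column $n$. If $n+D+1<j$, neither the event nor its windows move. If $n-D\ge j$, they all move by $f$. In both cases its window words are unchanged.

Otherwise $\Sigma_n$ and $\Sigma_{n+1}$ are near. Their turning letters stay at the same heights, and the factors between these letters keep their values. The position of the event relative to $Z$ is unchanged. By Lemma 2, every instance keeps its truth value at the event.

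*The limit.* Step $j$ moves only columns $j,j+1,\dots$, so each column moves finitely often. Every guard and every window involves finitely many columns, so the limit is a model. Let $n<n'\le n+K$. After step $n'$, these two columns form a shuffle with at most $B$ blocks, and no later step moves either of them. ∎

**Theorem 2.** *Under the hypotheses of Lemma 5, the untiming of the formula is effectively regular, or ω-regular over infinite words. In particular, if every quantifier in $\mathcal Q$ satisfies (Slide) and (Group), then satisfiability and model checking for $\mathrm{MITL}[\mathcal Q]$ are decidable in elementary time.*

*Proof.* By Lemma 5, it suffices to describe the models with at most $B$ blocks for each pair of columns at distance at most $K$. For each such pair, colour every event of the two columns by the number of its block. An event receives at most $2K$ colours from $\{1,\dots,B\}$. Heights in the two columns are then compared by comparing colours, and heights within one column by the word order.

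Conversely, take a coloured untimed word with ticks. Require that, on any $K+1$ consecutive columns, this comparison is a total preorder whose least class consists of the ticks. Then we can assign heights column by column. The preorder prescribes the place of each new event among the heights of the preceding $K$ columns, and density leaves room for it. Over infinite words, require also infinitely many ticks.

A constraint $\tau_y-\tau_x\sim c$ with $|c|\le K$ depends only on the difference of the columns and, if that difference is $c$, on the order of the heights. So it is first-order definable in the coloured word. Consequently the MITL modalities are definable there.

Window words are definable too. Their occurrences are pairs of an event and a place, and $(x,i)$ precedes $(y,i')$ iff $\tau_y-\tau_x>d_{i'}-d_i$. As $L$ is regular, the truth of each instance is MSO-definable.

We obtain an MSO sentence over untimed words. By Büchi's theorem [Büc62], its language is effectively regular or ω-regular. Erasing the colours, the added propositions and the inserted ticks gives the untiming.

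The numbers $K$ and $B$ are elementary in the size of the formula. With a proposition for every subformula, and with column numbers modulo $K+2$ as extra colours, the sentence has a fixed number of quantifier alternations. So the procedure is elementary. Model checking follows by Fact 2. ∎

## 5 Decision Complexities: Lower Bounds

In this section all words are ticked, and finite words end with a tick. A timed automaton can check this. It can also check finite-state conditions on the sequence of events, and compare the heights of boundedly many designated events in consecutive columns.

A *gadget* is a conjunction of such conditions and of formulas $G\beta$. Here $\beta$ is a Boolean combination of propositions and of instances with propositional arguments. Our gadgets ignore all events, other than ticks, that carry none of their propositions. So gadgets with disjoint auxiliary propositions can be combined. By Fact 2, the result is the projection of a formula.

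**Definition 5.** A gadget *copies counts* from $a$ to $b$ if the following hold.

- *Soundness.* In every model, column $0$ has no $b$, and for each $n$ the number of $a$'s in column $n$ equals the number of $b$'s in column $n+1$.
- *Completeness.* Suppose that no tick of a word carries $a$ or $b$, and that for all real $t$, $a$ holds at time $t$ iff $b$ holds at time $t+1$. Then the word becomes a model after adding events and auxiliary propositions.

**Lemma 6.** *If a logic has a gadget that copies counts, then its satisfiability is undecidable over finite and over infinite words. Moreover, some formula has a non-regular untiming.*

*Proof.* Let column $n$ describe step $n$ of a two-counter machine, with the instruction written on the tick. The values of counter $r$ before and after the step are the numbers of events labelled $in_r$ and $out_r$.

A finite automaton checks the control flow and the zero tests. It checks that the $out_r$-events are the $in_r$-events with one added, one removed, or none changed, as the instruction requires. It also requires a halting column, which has no $out_r$-events and is followed only by ticks. Two gadgets copy counts from $out_r$ to $in_r$.

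By soundness, every model describes a halting run. Conversely, a halting run yields a model by completeness, if we represent the value $v$ by the heights $\frac12,\dots,\frac1{v+1}$.

For the second claim, take one gadget and confine $a$ to column $0$. Erasing everything except $a$ and $b$ from the untiming leaves $\{a^mb^m\mid m\ge0\}$. ∎

**Lemma 7.** *If $Q$ violates (Slide), then $\mathrm{MITL}[Q]$ has a gadget that copies counts.*

*Proof.* Since $\mathcal J=\mathcal L\circ\mathcal R$, the set $h(L)$ separates two $\mathcal L$-equivalent or two $\mathcal R$-equivalent elements. In the first case, there are words $s,s',y$ such that, for all $i\ge0$,
$$(ss')^iy\in L,\qquad s'(ss')^iy\notin L .$$

For $c=\pm1$, we force the number of $a$'s in column $n$ to be at most the number of $b$'s in column $n+c$. Using this once with $c=1$, and once with $c=-1$ and $a,b$ exchanged, gives equality. We also forbid $b$ in column $0$.

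Use the instance with all delays equal to $c$. A *view* is a tuple of argument propositions. For each $(\varepsilon,r)\in\{0,1\}^2$ take two views, whose events lie in columns congruent to $r+c$ modulo $2$. The two views agree except within marked intervals called $(\varepsilon,r)$-*packets*. In each such packet both spell $ss'$, possibly at different events. All packets are pairwise disjoint, and each lies within one column and contains a $b$.

At the $i$-th $a$ of column $n$, require that the quantifier takes different truth values on the two views indexed by $(i\bmod 2,\;n\bmod 2)$.

*Soundness.* Let this $a$ occur at time $t$. Its window meets columns $n+c$ and $n+c+1$, and only the first contains events of the two views. Unless $t+c$ lies in the time span of one of their packets, the two window words are equal. So $t+c$ lies in such a span. Consecutive $a$'s use different indices, hence different packets, in increasing order. This gives an injection from the $a$'s to the $b$'s.

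*Completeness.* Put a short packet around each time $t+c$. The first view spells $ss'$ after $t+c$. The second spells $s$ before $t+c$ and $s'$ after it. Both views spell $y$ after the last packet of the column. The window words are then $(ss')^{i+1}y$ and $s'(ss')^iy$ for some $i$.

The $\mathcal R$-case is the mirror image. Use delays $c-1$, so that the window ends at $t+c$, and put $y$ before the packets. ∎

**Lemma 8.** *If $Q$ violates (Group₀), then $\mathrm{MITL}[Q]$ has a gadget that copies counts. The gadget uses only instances with delays $0$ and $1$, in which both delays occur.*

*Proof.* We first find a letter whose early arrival cannot be repaired. We then arrange that any loss of synchrony between two columns makes this letter arrive early.

*A fatal letter.* By Lemma 1, there are a serial word $u$, with $e=h(u)$ idempotent, and a serial reshuffle $v$ of $u$ such that $e\,h(v)\,e\notin\mathcal H_e$.

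Call a word *balanced* if its projection on each track $T$ lies in $\pi_T(u)^*$. Call it *good* if it is balanced and has value $e$. The word $u$ is good, and good words are closed under concatenation. The word $uvu$ is not a prefix of a good word, since otherwise $e\,h(v)\,e\ge_{\mathcal J}e$.

Let $p\alpha$ be the shortest prefix of $uvu$ that is not a prefix of a good word, where $\alpha$ is a letter. Then $p$ begins with $u$. We claim that
$$\text{no good word has the form } W'p\alpha W'' \text{ with } W' \text{ balanced.}\tag{$*$}$$
Otherwise $z=p\alpha W''u$ is balanced, $h(z)\in eMe$, and $h(W')h(z)=e$. So $h(z)\in\mathcal H_e$. Then $z^\omega$ is a good word beginning with $p\alpha$, a contradiction.

Choose a good word $w=pq$ in which $q$ ends with $u$. Let $A$ be the track containing $\alpha$. Since $w$ is balanced, the first nonempty $A$-part of a letter of $q$ is $\alpha$. Let $k\ge0$ be the number of letters of $q$ before that letter. The first letter of $q$ differs from $\alpha$, so it has a nonempty $\bar A$-part.

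Spread $w$ over slots $1,\dots,P$ as follows. Put the letters of $p$ in slots $k+1,\,2(k+1),\dots,|p|(k+1)$. Put the letters of $q$ in consecutive slots from $j_0=(|p|+1)(k+1)$ to $P$. Then slot $j_0$ has a nonempty $\bar A$-part, $\alpha$ is the $A$-part of slot $j_0+k$, and $k<P$.

*The gadget.* Forbid $b$ in column $0$. Whenever column $n$ has an $a$ or column $n+1$ has a $b$, require two sequences of *master events*. They have heights $x_1<\dots<x_N$ in column $n$ and $y_1<\dots<y_{N'}$ in column $n+1$, and satisfy three conditions.

1. $N=(m+2)P$ and $N'=(m'+2)P$ for some $m,m'\ge0$. The $a$'s of column $n$ are exactly at $x_P,\dots,x_{mP}$. The $b$'s of column $n+1$ are exactly at $y_P,\dots,y_{m'P}$.
2. $x_i=y_i$ for $i\le P$, and $x_{N-P}=y_{N'-P}$.
3. Each of the $2P$ *test words* defined next has value $e$.

For a shift $r\in\{0,\dots,P-1\}$, a *period* is an index interval $r+iP+1,\dots,r+(i+1)P$ with $i\ge0$. In each period that fits within the $x$-sequence, write the $A$-parts of the slots on the master events. In each period that fits within the $y$-sequence, write the $\bar A$-parts. Superposing the two columns gives a test word. The other $P$ test words have $A$ and $\bar A$ exchanged. Every test word is balanced, so condition 3 says that it is good.

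A timed automaton checks conditions 1 and 2 and the labelling. To express condition 3, recall that $h$ is syntactic. So there are finitely many contexts $(z,z')$ such that $h(W)=e$ iff, for each of them,
$$zWz'\in L\iff zuz'\in L .$$
For each test word and each context, use fresh argument propositions. They spell $z$ at heights below all master events, then the test word, then $z'$ at heights above all master events. This needs only boundedly many comparisons of heights. Evaluate $Q$ at tick $n$, with delay $0$ for the places written in column $n$ and delay $1$ for the others.

*Completeness.* Choose $N=N'$ and $x_i=y_i$ for all $i$, leaving room for the contexts. Each test word is a positive power of $w$, so it has value $e$.

*Soundness.* We show by induction that
$$y_j\le x_{j+k}\quad\text{and}\quad x_j\le y_{j+k}\qquad\text{for all } j\le\min(N,N')-P .$$
For $j\le P$, this follows from condition 2. Let $j>P$ be the first index at which it fails. By symmetry, assume $x_{j+k}<y_j$.

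Take the test word that has $A$ on the $x$-sequence and has index $j$ in slot $j_0$. The period containing $j$ fits within both sequences. By induction, for $i<j$, both master events of index $i$ are strictly lower than all master events of index at least $i+k+1$.

So the test word begins with all earlier periods, which form a balanced word. These are followed by the letters of $p$ in their correct order. The next $A$-part is $\alpha$, at height $x_{j+k}$, and the next $\bar A$-part is at height $y_j$. Since $x_{j+k}<y_j$, the next letter is $\alpha$. This contradicts $(*)$.

Finally, suppose $N<N'$. Then $N\le N'-P$, so
$$x_{N-P}\le y_{N-P+k}<y_{N'-P},$$
contrary to condition 2. The case $N'<N$ is symmetric. Hence $m=m'$. ∎

Lemmas 6, 7 and 8 give the following.

**Theorem 3.** *If some quantifier in $\mathcal Q$ violates (Slide) or (Group₀), then satisfiability of $\mathrm{MITL}[\mathcal Q]$ is undecidable over finite and over infinite words.*

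## 6 Expressiveness of the Extensions

We first prove the converse of Theorem 1. It holds for all quantifiers, punctual or not.

**Theorem 4.** *If every formula of $\mathrm{MITL}[\mathcal Q]$ has an equivalent timed automaton over finite words, then every quantifier in $\mathcal Q$ satisfies (Slide) and (Absorb).*

*Proof.* Timed automata have regular untimed languages, so (Slide) follows from Lemmas 6 and 7.

For (Absorb), by Lemma 1, take $u$ with idempotent value $e$ and a reshuffle $v$ of $u$. Give the $k$ tracks the delays $1,\dots,k$. Let both $Q_d(\bar q)$ and its negation have automata with at most $c$ clocks.

For a context $(z,z')$ and $N>ck+2$, take a timed word whose window word at time $0$ is $zu^Nz'$. One of the two automata has an accepting run on it. Let $Z$ be the set of heights of the last resets of the clocks before each of the times $1,\dots,k$. Then $|Z|\le ck$. So some copy of $u$, neither the first nor the last, lies in an open interval $J$ of heights that contains no other letter and no point of $Z$.

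Apply Fact 3 at times $1,\dots,k$ in turn, with bijections that are the identity outside $J$. This moves the $k$ columns independently within $J$, so we can turn that copy of $u$ into $v$ and keep the run. Hence $zu^Nz'\in L$ iff $zu^ivu^jz'\in L$, for some $i,j\ge1$. As the context was arbitrary, $e\,h(v)\,e=e$. ∎

Theorems 1 to 4 together give the classification.

**Theorem 5 (Trichotomy).** *Let $\mathcal Q$ be a finite set of non-punctual window quantifiers. Exactly one of the following holds, and it is decidable which.*

1. *All quantifiers satisfy (Slide) and (Absorb). Then $\mathrm{MITL}[\mathcal Q]$ translates into timed automata and is EXPSPACE-complete.*
2. *All satisfy (Slide) and (Group), and some quantifier violates (Absorb). Then satisfiability and model checking are decidable in elementary time, but some formula has no equivalent timed automaton.*
3. *Some quantifier violates (Slide) or (Group). Then satisfiability is undecidable.*

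*The complexity statements hold over finite and over infinite words.*

The conditions concern each quantifier separately. So decidable non-punctual extensions can be combined freely, and there is a greatest one.

If $L$ is first-order definable, all groups $\mathcal H_e$ are trivial, and (Group) coincides with (Absorb). Hence *an extension by first-order non-punctual quantifiers is decidable iff it translates into timed automata.*

### 6.1 The role of unary temporal logic

A regular language $L\subseteq\{1,\dots,m\}^*$ defines a non-punctual quantifier $Q^L$ in which every place is its own track. Coinciding places are read in increasing order. Its syntactic monoid is that of $L$.

Recall that $M$ belongs to the variety **DS** iff $h(u)^\omega h(v)h(u)^\omega\in\mathcal H_{h(u)^\omega}$ whenever all letters of $v$ occur in $u$ [Alm94]. The aperiodic members of **DS** form **DA**, whose languages are those of unary temporal logic [TW98, EVW02].

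**Corollary 1.** *$\mathrm{MITL}[Q^L]$ is decidable iff $L$ satisfies (Slide) and its syntactic monoid is in **DS**. For star-free $L$, it is decidable iff $L$ satisfies (Slide) and is definable in unary temporal logic.*

*Proof.* Membership in **DS** implies (Group), by Lemma 1.

Conversely, assume (Group), and let $e=h(u)^\omega$. For a letter $a$ of $u$, some reshuffle of $u^\omega$ begins with $a$. Hence $e\,h(a)\mathrel{\mathcal R}e$.

We show by induction that $e\,h(v)\mathrel{\mathcal R}e$ for all $v$ over the letters of $u$. Suppose $e\,h(vr)=e$. Then $u'=ru^\omega v$ has an idempotent value and contains every letter $a$ of $u$. By the previous paragraph, $h(u')h(a)\mathrel{\mathcal R}h(u')$. Multiplying on the left by $e\,h(v)$ gives $e\,h(va)\mathrel{\mathcal R}e\,h(v)$.

Applying this to $vu^\omega$ gives $e\,h(v)\,e\in\mathcal H_e$. The corollary now follows from Theorem 5. ∎

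**Examples.** All three cases occur.

- "Contains $a_1\cdots a_k$ as a scattered subword" has a $\mathcal J$-trivial monoid, so it is in case 1. This is a Pnueli modality with a separate delay for each argument.
- Let $L$ consist of the words $x\#z\$y$, with $x,y,z\in\{a,b\}^*$, in which $z$ has an even number of scattered occurrences of $ab$. Words over $\{a,b\}$ map into a group, and the square of any other word is zero. So (Group) holds. Multiplying a word of $L$ on either side gives zero or a word of $L$, so (Slide) holds. A single swap in $(ab)^4$ changes the parity, so (Absorb) fails. This is case 2.
- Over $\{a,b\}$, "contains the factor $aa$" violates (Group), and "begins with $a$" violates (Slide). Both are in case 3.

### 6.2 Fixed delays

The freedom to choose delays is essential for the existence of a greatest decidable logic.

**Theorem 6.** *There are two first-order non-punctual modalities such that MITL with either one is decidable, while MITL with both is undecidable.*

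*Proof.* Let $L\subseteq\{a,b\}^*$ be "contains the factor $abab$". Take the instances of $Q^L$ with delays $(0,1)$ and $(1,0)$. Condition (Slide) holds because $h(L)=\{0\}$.

Let $u$ contain both letters, and let $n\ge4$ be a multiple of $\omega$ such that $u^n$ avoids $abab$. For $i,j\ge4$, the word $u^na^ib^ju^n$ also avoids it. Indeed, an occurrence across the first junction would end in $a$, one across the second would lie in $a^*b^*$, and one across the third would begin with $b$. This word has the same first three and last three letters as $u^n$, so it has the same value.

If $u^n$ contains $abab$, or $u$ lacks one of the letters, the identity of Section 4 is trivial. Thus the first instance is early-first and the second is late-first. By Theorem 2, each gives a decidable logic.

On the other hand, $u=(aabb)^\omega$ avoids $abab$ and has a reshuffle that contains it. So (Group₀) fails. The gadget of Lemma 8 uses exactly these two instances, and Lemma 6 applies. ∎

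## 7 Discussion

- For non-punctual window quantifiers, undecidability has a single cause: the ability to equate the numbers of events in two consecutive unit intervals. Without it, every formula has a regular untiming.
- Timed automata account for all decidable first-order extensions of this kind. Modular counting across windows gives decidable logics beyond timed automata.
- Unambiguous star-free languages were the source of efficient fragments of MITL in [PS12]. Together with (Slide), they also mark the limit of its decidable extensions by star-free properties of independently delayed events.

Theorems 1 to 4 do not assume non-punctuality, but Theorem 5 does. We have not classified the punctual quantifiers that satisfy (Slide) and (Group₀) but not (Group), except where Theorem 2 applies. We also leave open the classification for fixed delays and the exact complexity of case 2. All results are for the pointwise semantics with strictly increasing time.
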